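\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cm}{C_{\rm mob}}
\newcommand{\row}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Resilience Capacity of Distributed Storage\\ with Randomized or Interactive Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much data an $(n,k,d)$ distributed storage system can hold when an omniscient adversary corrupts $t$ nodes and the repair process may use private randomness. Under static errors, Silberstein, Rawat and Vishwanath store $(k-2t)\alpha$ symbols on nodes of size $\alpha$ with a download of $\beta=\alpha/(d-k+1)$ per helper. This meets the zero-error bound of Pawar, El Rouayheb and Ramchandran. It is shown here that, with vanishing error probability, $\beta=\alpha/(d-k+2t+1)$ is necessary and sufficient. More generally, for all parameters the capacity is $\min\{\sum_{i=1}^{k-2t}a_i,\sum_{i=t+1}^{k}a_i\}$, where $a_i=\min\{\alpha,(d-i+1)\beta\}$. The scheme needs no feedback, shared secret, trusted verifier or computational assumption. The same formula holds for dynamic errors when helpers transmit simultaneously, and it holds with zero error when the new node may query its helpers and only the download is charged. The capacity against an adversary that holds $t$ nodes at a time, but arbitrarily many in total, is shown to be $\sum_{i=t+1}^{k-t}a_i$.
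\end{abstract}

\section{Introduction}

A distributed storage system (DSS) spreads a file over $n$ nodes of size $\alpha$, so that any $k$ of them suffice to read it. A failed node is replaced by a newcomer, which downloads $\beta$ symbols from each of $d$ helpers. Since failures are frequent, this download is a major operating cost. Put
\[
a_i=\min\{\alpha,(d-i+1)^+\beta\},\qquad i\ge 1,
\]
where $x^+=\max\{x,0\}$. Dimakis et al.~\cite{dimakis} showed that, in the absence of errors, the largest possible file size is $a_1+\dots+a_k$.

Repair also lets corrupted data travel from node to node. Pawar et al.~\cite{pawar} considered an omniscient adversary that controls $t<k/2$ nodes, and bounded the file size by
\begin{equation}\label{eq:pawar}
C_0=\sum_{i=2t+1}^{k}a_i .
\end{equation}
They attained this bound in the bandwidth-limited regime. Silberstein, Rawat and Vishwanath~\cite{SRV} distinguished two kinds of attack:
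\begin{enumerate}
\item \emph{Static errors:} the content of a node is overwritten once, and the node then follows the protocol.
\item \emph{Dynamic errors:} every message of a corrupted node is chosen by the adversary.
\end{enumerate}
Their main theorem shows that a Gabidulin code concatenated with an optimal repair MDS array code stores $(k-2t)\alpha$ symbols under static errors, with $\beta=\alpha/(d-k+1)$. This meets~(\ref{eq:pawar}). For dynamic errors, the same point was reached by Rashmi et al.~\cite{RSRK} at low rates and by Ye and Barg~\cite{YB} at all rates. Fan, Kosut and Wagner~\cite{FKW} gave lower bounds at other points of the trade-off. Larger files are known to be possible when the adversary sees only part of the data~\cite{pawar,BE}.

The argument behind~(\ref{eq:pawar}) requires the adversary to know in advance what the honest helpers will send. This is legitimate for schemes that never err and in which helpers only transmit. In this paper we show that the bound can be exceeded once either restriction is removed, even if the adversary knows the file and all stored data, and we find the quantity that replaces it:
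\begin{equation}\label{eq:main}
C^*=\min\Big\{\sum_{i=1}^{k-2t}a_i,\ \sum_{i=t+1}^{k}a_i\Big\}.
\end{equation}
For all parameters, $C^*$ is the capacity under static errors with vanishing error probability (Theorems~\ref{thm:static} and~\ref{thm:converse}). It is strictly larger than $C_0$ whenever $\alpha>(d-k+1)\beta$. For smaller $\alpha$, both equal the Singleton bound $(k-2t)\alpha$. In particular, the file of~\cite{SRV} can be stored with $\beta=\alpha/(d-k+2t+1)$, which for $d=k$ saves a factor of $2t+1$. We also attain $C^*$ under dynamic errors in three ways, one of which has zero error.

We then consider a mobile adversary, which is limited only in the number of nodes it holds at one time. Here the capacity is
\begin{equation}\label{eq:mobile}
\Cm=\sum_{i=t+1}^{k-t}a_i ,
\end{equation}
which still exceeds $C_0$ whenever $\alpha>(d-k+1)\beta$. All these schemes use functional repair. At minimum storage we also attain $\Cm$ with exact repair and zero error, using a negligible amount of feedback.

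Several ingredients come from earlier work. Dikaliotis et al.~\cite{DDH} locate erroneous nodes by random linear hashes, which are sent to a verifier and use a common projection. We dispense with the common projection by the birthday argument from private-coin equality testing~\cite{Amb}. Our zero-error test uses inner products over the integers, as polytope codes do~\cite{KTT,FKW}. Gains from causality and from feedback are known in network error correction~\cite{NL,KHEA}. Discarding the helpers that fail a hash test leads to $\Cm$. The main new step, which reaches $C^*$, is Lemma~\ref{lem:two}. It shows that a poorly repaired node carries enough evidence against the adversary to make up for the information it lacks, although such evidence can be forged.

Section~\ref{sec:prelim} gives the model and two tools. Section~\ref{sec:static} contains the construction for static errors, examples, and the matching upper bound. Dynamic errors are treated in Section~\ref{sec:dynamic} and the mobile adversary in Section~\ref{sec:mobile}. Section~\ref{sec:conclusion} lists what remains open.

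\section{Preliminaries}\label{sec:prelim}

\subsection{System Model}

Fix integers $n>d\ge k>2t\ge2$ and $\alpha,\beta\ge1$. A symbol consists of $L$ bits. A node stores at most $\alpha L$ bits, and a helper sends at most $\beta L$ bits per repair. All headers and hashes count towards these limits. The initial nodes are numbered $1,\dots,n$, and the $i$th repair creates node $n+i$. A node is \emph{active} from its creation until its failure. Every party knows the numbers of the nodes to which it is connected. Helping does not change the content of a node, and helpers do not communicate with each other. Every party may toss fresh private coins.

In \emph{one-way} repair, which is the model of~\cite{dimakis,pawar}, each helper sends one message and receives nothing. In \emph{interactive} repair, the newcomer sends requests in rounds, each request fixes the length of its answer, and only the answers are charged.

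The adversary has unlimited computing power. It knows the scheme, the file and everything that has happened so far, including all coins already tossed. It adaptively chooses the failures, the helper sets, the $k$ nodes read by the data collector, and at most $t$ nodes to corrupt. Corruptions occur between repairs. A static error overwrites the whole content of a node, including any header. Under dynamic errors, the helpers' messages in one round are simultaneous. We call the adversary \emph{rushing} if it may instead see the honest messages of a round before choosing its own. A missing or ill-formed message is replaced by a default one.

The error probability for \emph{lifetime} $T$ is the maximum, over files and adversaries, of the probability that a collector arriving after at most $T$ repairs fails to output the file. A size $M$ is \emph{achievable} if, for all $T$ and $\epsilon>0$, some scheme stores at least $(M-\epsilon)L$ bits with error probability at most $\epsilon$. The \emph{resilience capacity} is the supremum of the achievable sizes.

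We write $\row{G}$ for the row space of a matrix $G$, and
\[
c_m=a_{t+1}+\dots+a_{t+m},\qquad c_0=0 .
\]

\subsection{Random Linear Combinations}

We use Rado's theorem in its defect form~\cite{Perfect}. Given finite sets of vectors $(S_i)_{i\in I}$, the largest number of linearly independent vectors that can be chosen, at most one for each index $i$, is
\[
\min_{I'\subseteq I}\Big\{\operatorname{rank}\bigcup_{i\in I'}S_i+|I\setminus I'|\Big\}.
\]

\begin{lemma}\label{lem:generic}
Let $S$ be a finite subset of a field $\F$, let $V\subseteq\F^M$ be a subspace, and let $G_0$ and $G_u$, $u\in D$, be $\alpha\times M$ matrices. Draw the entries of $E_u\in\F^{\beta\times\alpha}$ and $J_u\in\F^{\alpha\times\beta}$ independently and uniformly from $S$, and put $G=G_0+\sum_{u\in D}J_uE_uG_u$. With probability at least $1-2\alpha/|S|$ there is a set $P\subseteq D$ such that
\[
\dim(V+\row{G})\ge\dim\Big(V+\sum_{u\in P}\row{G_u}\Big)+\min\{\alpha,(|D|-|P|)\beta\}.
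\]
\end{lemma}

\begin{IEEEproof}
Pass to $\F^M/V$, and let $\rho(P)$ be the rank there of the rows of the $G_u$, $u\in P$. Let $r$ be the minimum of $\alpha$ and of the numbers $\rho(P)+(|D|-|P|)\beta$. It suffices to show that $G$ has rank at least $r$, since for $r=\alpha$ we may take $P=\emptyset$.

Apply Rado's theorem to the family that contains the set of rows of each $G_u$ exactly $\beta$ times. It gives $r$ independent rows, at most $\beta$ from each $G_u$. Suitable $0/1$ matrices $E_u,J_u$ make these the first $r$ rows of $\sum_u J_uE_uG_u$. Hence some $r\times r$ minor of this sum is a nonzero homogeneous polynomial of degree $2r$ in the entries of the $E_u$ and $J_u$. It is the top-degree part of the corresponding minor of $G$. By the Schwartz--Zippel lemma, the latter vanishes with probability at most $2r/|S|$.
\end{IEEEproof}

\subsection{Sampling a Reed--Solomon Codeword}

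Let $\Gamma$ be an $N\times2N$ generator matrix of a Reed--Solomon code over $\F_q$, and let $h$ divide $2N$. Split the $2N$ positions into blocks of size $h$. A \emph{sample} consists of one position from each block, chosen independently and uniformly.

\begin{lemma}\label{lem:sample}
Let $0\ne e\in\F_q^N$, and draw at most $d$ independent samples. With probability at least $1-\exp(-N/h^d)$, the word $e\Gamma$ is nonzero at a position common to all the samples.
\end{lemma}

\begin{IEEEproof}
If $e\Gamma$ has $w_b$ nonzero entries in block $b$, this block provides such a position with probability at least $w_b/h^d$. The blocks are independent and $\sum_bw_b>N$. The failure probability is therefore at most $\prod_b(1-w_b/h^d)\le\exp(-N/h^d)$.
\end{IEEEproof}

\section{Code Construction for Static Error Model}\label{sec:static}

This section describes a one-way scheme, proves that it achieves $C^*$, and shows that no scheme does better.

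\subsection{The Construction}

Let $M=C^*$ and $q=2^N\ge\max\{n\alpha,n+T\}$. The file is a matrix $X\in\F_q^{M\times N}$. Node $v$ stores a \emph{payload} $Y_v=G_vX$ and a \emph{header}, which contains the $\alpha\times M$ matrix $G_v$. The matrices $G_1,\dots,G_n$ are the blocks of a Vandermonde matrix, so any $M$ of their $n\alpha$ rows are independent. The header of a newcomer $v$ also contains its helper set $D_v$, and a recorded matrix $G_{u,v}$ for each $u\in D_v$. For a set $U$ of nodes, put $W_U=\sum_{u\in U}\row{G_u}$.

\emph{Histories.} A \emph{history with fault set} $A$, where $|A|\le t$, is a sequence of at most $T$ failures and repairs, together with a header for each node outside $A$, such that the following hold.
\begin{enumerate}
\item[(i)] The initial nodes outside $A$ have their prescribed headers.
\item[(ii)] For each newcomer $v\notin A$, the set $D_v$ consists of $d$ nodes that are active just before $v$ is created, and $G_{u,v}=G_u$ for $u\in D_v\setminus A$.
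\item[(iii)] For each newcomer $v\notin A$, and each set $U$ of nodes outside $A$ that are active just before $v$ is created, there is $P\subseteq D_v$ with
\begin{equation}\label{eq:gain}
\dim W_{U\cup\{v\}}\ge\dim\Big(W_U+\sum_{u\in P}\row{G_{u,v}}\Big)+a_{|P|+1}.
\end{equation}
\end{enumerate}
Suppose that the nodes of a set $K$ report their headers. A set $B$ is \emph{plausible} if, at the end of some history with fault set $B$, the nodes of $K$ are active and those of $K\setminus B$ have the reported headers. This can be decided by a finite search that does not involve the payloads.

\emph{The decoder.} Its input consists of the headers of a set $K$ of at least $k$ nodes, and of column vectors $y_u\in\F_q^\alpha$ supplied by some of these nodes. It looks for a plausible set $B$ and a vector $x\in\F_q^M$ such that every $u\in K\setminus B$ has supplied the vector $y_u=G_ux$. It returns $x$ if it finds such a pair, and returns nothing otherwise. A data collector applies the decoder to each column of the payloads.

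\emph{Repair.} A newcomer $v$ with helper set $D_v$ is built in four steps.
\begin{enumerate}
\item Each helper $u$ draws a uniform $E_u\in\F_q^{\beta\times\alpha}$ and a sample. It sends its header, $E_u$, the matrix $Z_u=E_uY_u$, the sample, and the sampled columns of $Y_u\Gamma$.
\item For each position $j$, the newcomer applies the decoder to the $j$th columns that it has received. Let $x_j$ be the output, if there is one.
\item Helper $u$ is \emph{rejected} if, for some $j$ with an output, the $j$th column of $Z_u\Gamma$ differs from $E_uG_ux_j$. In that case the newcomer sets $G_{u,v}=0$ and replaces $Z_u$ by $0$. Otherwise $G_{u,v}$ is the reported matrix $G_u$.
\item The newcomer draws uniform $J_u\in\F_q^{\alpha\times\beta}$ and sets
\[
G_v=\sum_{u\in D_v}J_uE_uG_{u,v},\qquad Y_v=\sum_{u\in D_v}J_uZ_u .
\]
\end{enumerate}

The decoder cannot tell which plausible set is the true one. The next lemma, which is valid over any field, shows that it does not need to.

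\begin{lemma}\label{lem:two}
Consider two histories with fault sets $A$ and $B$, and let $s=|A\cap B|$. Let $R$ be a set of $k-2t+s$ nodes outside $A\cup B$ that are active at the end of both histories and have the same headers in both. Then $\dim W_R=M$.
\end{lemma}

\begin{IEEEproof}
For integers $0\le m\le|R|$ and $\lambda\ge0$, define
\[
\Phi(m,\lambda)=c_{m+\lambda}+\sum_{j=1}^{m}\min\{\alpha-a_{t+j},\,(t-s-\lambda)^+\beta\}.
\]
We need three inequalities, the last for $m\ge1$:
\begin{align}
\Phi(m,\lambda)&\le(m+\lambda)\alpha,\label{eq:p0}\\
\Phi(m,\lambda+1)-\Phi(m,\lambda)&\le a_{t+m+\lambda+1},\label{eq:p1}\\
\Phi(m,\lambda)-\Phi(m-1,\lambda)&\le a_{m+\lambda+\min\{t,s+\lambda\}}.\label{eq:p2}
\end{align}
The first two are immediate. If $s+\lambda\ge t$, then~(\ref{eq:p2}) is an equality. Otherwise its left side equals
\[
a_{t+m+\lambda}+\min\{\alpha-a_{t+m},(t-s-\lambda)\beta\}.
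\]
This is at most $\alpha$, because the $a_i$ are nonincreasing. Since $t+m+\lambda\le k-t+s+\lambda<d$, it is also at most $(d-m-2\lambda-s+1)\beta$. This proves~(\ref{eq:p2}).

Call a set $U$ \emph{admissible} in one of the two histories if it avoids the fault set of that history, its nodes are simultaneously active in that history, and it contains every node of $R$ smaller than $\max U$. The empty set is admissible. The space $W_U$ is computed in the history concerned.

\emph{Claim.} If $U$ is admissible in either history and $m=|U\cap R|$, then
\[
\dim W_U\ge\min\{M,\Phi(m,\lambda)\}\quad\text{for some }\lambda\ge|U\setminus R| .
\]

We use induction on $\max U$, for both histories at once. If $U$ contains no newcomer, then $\dim W_U=\min\{M,|U|\alpha\}$ by~(i), and~(\ref{eq:p0}) gives the claim. Otherwise let $v=\max U$ and $U^-=U\setminus\{v\}$. By symmetry, assume that $U$ is admissible in the first history. By~(iii), there is $P\subseteq D_v$ with
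\begin{equation}\label{eq:step}
\dim W_U\ge\dim V+a_{|P|+1},\qquad V=W_{U^-}+\sum_{u\in P}\row{G_{u,v}} .
\end{equation}
Put $U_1=U^-\cup(P\setminus A)$. Its nodes are active just before $v$ is created, and $U_1\cap R=U^-\cap R$ consists of all nodes of $R$ smaller than $v$. So $U_1$ is admissible in the first history, and $W_{U_1}\subseteq V$ by~(ii).

\textbf{Case 1, $v\notin R$:} The induction hypothesis for $U_1$ gives $\lambda\ge|U_1\setminus R|\ge|U\setminus R|-1$ with $\dim V\ge\min\{M,\Phi(m,\lambda)\}$. Moreover $|P|\le t+|U_1|\le t+m+\lambda$. By~(\ref{eq:p1}) and~(\ref{eq:step}), the claim holds for $U$ with $\lambda+1$.

\textbf{Case 2, $v\in R$:} Now $v$ has the same header in the second history. Hence
\[
U_2=(U^-\cap R)\cup(P\setminus B)
\]
is admissible in the second history, and by~(ii) its space in that history also lies in $V$. Both $U_1$ and $U_2$ contain exactly $m-1$ nodes of $R$. Apply the induction hypothesis to whichever has more nodes outside $R$. We obtain
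\[
\lambda\ge\max\{|U_1\setminus R|,|U_2\setminus R|\}\ge|U\setminus R|
\]
with $\dim V\ge\min\{M,\Phi(m-1,\lambda)\}$. Since $P\setminus A\subseteq U_1$ and $P\cap A\subseteq(A\cap B)\cup(U_2\setminus R)$, we have
\[
|P|\le m-1+\lambda+\min\{t,s+\lambda\}.
\]
By~(\ref{eq:p2}) and~(\ref{eq:step}), the claim holds for $U$ with $\lambda$. This completes the induction.

Apply the claim to $U=R$. Dropping $s$ nonnegative terms gives $\Phi(|R|,\lambda)\ge\varphi(s+\lambda)$, where
\[
\varphi(x)=c_{k-2t+x}+\sum_{j=1}^{k-2t}\min\{\alpha-a_{t+j},(t-x)^+\beta\}.
\]
For $x\ge t$ we have $\varphi(x)\ge\varphi(t)=c_{k-t}\ge C^*$. Next,
\[
\varphi(0)=\sum_{j=1}^{k-2t}\min\{\alpha,a_{t+j}+t\beta\}=\sum_{j=1}^{k-2t}a_j\ge C^* .
\]
Finally, $\varphi$ is concave on $\{0,\dots,t\}$, since its first term has nonincreasing increments and the other terms are minima of affine functions. Thus $\varphi(x)\ge C^*=M$ for all integers $x\ge0$.
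\end{IEEEproof}

\begin{theorem}\label{thm:static}
Under $t$ static errors, the construction has error probability at most
\begin{equation}\label{eq:error}
T\big(4^n\alpha\,2^{-N}+t\exp(-N/h^d)\big).
\end{equation}
Consequently $C^*$ is achievable with one-way repair. For every size below $C^*$, the error probability can be made $T\,2^{-\Omega(\sqrt L)}$.
\end{theorem}

\begin{IEEEproof}
Let $A$ be the set of nodes corrupted so far. Call the state \emph{sound} if the headers of the nodes outside $A$, past and present, form a history with fault set $A$, and $Y_v=G_vX$ for all $v\notin A$. The initial state is sound, and corrupting a further node preserves soundness. In a sound state the decoder has the following property.

\begin{quote}
(D) Suppose that every vector supplied by a node $u\in K\setminus A$ equals $G_ux^*$. Then the decoder returns $x^*$ or nothing. It returns $x^*$ if all nodes of $K\setminus A$ supply a vector.
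\end{quote}

Indeed, suppose that the decoder finds a pair $(B,x)$. The set $K\setminus(A\cup B)$ has at least $k-2t+|A\cap B|$ nodes, and $G_ux=G_ux^*$ for each of them. Lemma~\ref{lem:two} gives $x=x^*$. If all nodes of $K\setminus A$ supply a vector, then $(A,x^*)$ is a valid pair. This proves~(D). In particular, every collector recovers $X$ in a sound state.

Consider a repair that starts in a sound state, and condition on the past. By~(D), every output $x_j$ is the $j$th column of $X\Gamma$. So no uncorrupted helper is rejected, and~(ii) holds for the newcomer. There is also an output at every position sampled by all uncorrupted helpers. These samples are independent of the matrices $Z_u-E_uG_uX$ of the corrupted helpers. By Lemma~\ref{lem:sample}, except with probability $t\exp(-N/h^d)$, every helper for which this matrix is nonzero is rejected. Then $Y_v=G_vX$.

The reported headers are fixed before the $E_u$ and $J_u$ are drawn. Apply Lemma~\ref{lem:generic} with $G_0=0$ and $S=\F_q$ to each of the at most $2^{n-1}$ sets $U$ in~(iii), and to each of the at most $2^{n-1}$ possible sets of rejected helpers. By the union bound, (iii) holds for the newcomer except with probability $4^n\alpha/q$. Summing over the repairs gives~(\ref{eq:error}).

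Counted in elements of $\F_q$, a node stores $\alpha N+O(1)$ and a helper sends at most $\beta N+2(\alpha+1)N/h+O(1)$, where the constants do not depend on $T$. So we may take $L=(1+2(\alpha+1)/h)N^2+O(N)$, while the file has $C^*N^2$ bits. Choose $h$ large and then let $N$ grow.
\end{IEEEproof}

\subsection{Examples}

\begin{example}
Let $(n,k,d)=(5,3,4)$, $t=1$ and $\alpha=4$, as in the Zigzag example of~\cite{SRV}, which stores four symbols with $\beta=2$. For $\beta=1$ we have $(a_1,a_2,a_3)=(4,3,2)$, so $C_0=2$, $\Cm=3$ and $C^*=4$. The same file can therefore be stored with half the download.

Suppose that node $2$ fails and that its replacement, node $6$, rejects the corrupted node $1$. Then $G_6$ has rank at most three. A collector that reads nodes $1$, $3$ and $6$ cannot always use the payload of node $6$ to decide between the other two. However, the record $G_{1,6}=0$ makes $B=\{3\}$ implausible, by~(i) and~(ii). Only $\{1\}$ and $\{6\}$ can be plausible, and both leave node $3$, whose matrix has full rank.
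\end{example}

\begin{example}
Let $k=d=10$, $t=2$, $\alpha=5$ and $\beta=1$. Then $C_0=20$, $\Cm=27$ and $C^*=30$. A scheme subject to~(\ref{eq:pawar}) needs $\beta=5$ to store $30$ symbols, that is, it downloads its helpers in full.
\end{example}

\subsection{Code Parameters}

We now show that the construction is optimal, even among interactive schemes. The second sum in~(\ref{eq:main}) is the bound of~\cite{pawar} for an adversary that erases its nodes. We prove both bounds in the present model.

\begin{theorem}\label{thm:converse}
Under $t$ static errors, every one-way or interactive scheme with lifetime $T\ge k$ that stores $ML$ bits has error probability at least $\frac12\big(1-2^{-(M-C^*)L}\big)$. Hence the resilience capacity under static errors is $C^*$.
\end{theorem}

\begin{IEEEproof}
Let the file $F$ be uniform. Take $f\in\{0,t\}$ and $m\le k-f$. Overwrite $f$ initial nodes with zeros, and let $m$ other initial nodes fail in turn. The $i$th newcomer is helped by the $f$ overwritten nodes, the $i-1$ earlier newcomers, and $d-f-i+1$ further initial nodes. Let $Q$ denote the contents of the $m$ newcomers.

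Fix all coins. Given the contents of the earlier newcomers, that of the $i$th is determined by the answers of the further helpers, and it has at most $\alpha L$ bits. So it takes at most $2^{a_{f+i}L}$ values as $F$ varies. Therefore any guess of $F$ based on $Q$ is correct with probability at most
\[
p=2^{(a_{f+1}+\dots+a_{f+m}-M)L}.
\]

First take $f=t$ and $m=k-t$. A collector that reads the newcomers and the overwritten nodes learns only $Q$, so it errs with probability at least $1-p$.

Next take $f=0$ and $m=k-2t$. Let $A$ and $B$ be disjoint sets of $t$ further active nodes, with contents $Y_A$ and $Y_B$. Let $(F',Y'_A,Y'_B)$ be a conditionally independent copy of $(F,Y_A,Y_B)$ given $Q$. The collector reads $A$, $B$ and the newcomers, and applies a decoder $\widehat F$. If the adversary overwrites $A$ with $Y'_A$, the error probability is $\Pr[\widehat F(Q,Y'_A,Y_B)\ne F]$. If it overwrites $B$ with $Y'_B$, then, exchanging the two copies, the error probability is $\Pr[\widehat F(Q,Y'_A,Y_B)\ne F']$. The sum of the two is at least $\Pr[F\ne F']\ge1-p$.

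The two choices of $(f,m)$ give the two sums in~(\ref{eq:main}).
\end{IEEEproof}

\begin{corollary}
The size $(k-2t)\alpha$ is achievable under static errors if and only if $\beta\ge\alpha/(d-k+2t+1)$.
\end{corollary}

\begin{IEEEproof}
The first sum in~(\ref{eq:main}) equals $(k-2t)\alpha$ exactly under this condition. The second sum is nondecreasing in $\beta$. At $\beta=\alpha/(d-k+2t+1)$ it equals $(k-t)\alpha-t(2t+1)\beta$, which is at least $(k-2t)\alpha$ because $\alpha\ge(2t+1)\beta$.
\end{IEEEproof}

\begin{remark}
The bound $C_0$ is the error-free capacity with both $k$ and $d$ reduced by $2t$. In the first sum of~(\ref{eq:main}), only $k$ is reduced. Thus, at minimum storage, the adversary costs $2t$ nodes during data collection and nothing during repair.
\end{remark}

\section{Dynamic Error Model}\label{sec:dynamic}

Theorem~\ref{thm:converse} also applies to dynamic errors, so only achievability is in question. The proof of Theorem~\ref{thm:static} used just two facts about a corrupted helper $u$:
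\begin{enumerate}
\item[(a)] its header is fixed before all the matrices $E_w,J_w$ of the repair are drawn uniformly;
\item[(b)] the matrix $Z_u-E_uG_uX$ is independent of the samples of the uncorrupted helpers.
\end{enumerate}
Fact (a) gave condition~(iii), and fact (b) gave $Y_v=G_vX$. We describe three ways to keep these conclusions. Unlike the signature scheme of~\cite{SRV}, none needs a trusted verifier.

\subsection{Repair with Short Requests}

\begin{theorem}\label{thm:short}
Against a rushing adversary causing $t$ dynamic errors, $C^*$ is achievable with error bound~(\ref{eq:error}) and with $O(\sqrt L)$ bits of requests per repair.
\end{theorem}

\begin{IEEEproof}
Split the first repair step into three rounds. The helpers first send their headers. The newcomer then draws the $E_u$, sends them, and receives the $Z_u$. Only after that does it ask the helpers to draw and send their samples. This order ensures (a) and (b).
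\end{IEEEproof}

\subsection{One-Way Repair with Fixed Coefficients}

\begin{theorem}\label{thm:oneway}
Against a non-rushing adversary causing $t$ dynamic errors, $C^*$ is achievable with one-way repair.
\end{theorem}

\begin{IEEEproof}
Fact (b) holds because the messages are simultaneous. To obtain~(iii), we fix the coefficients in advance, together with finite lists $\cL_n\subseteq\dots\subseteq\cL_{n+T}$ of legal matrices. Let $\cL_n=\{0,G_1,\dots,G_n\}$. Given $\cL_{v-1}$, choose matrices $E_u,J_u$, $u<v$, for the repair that creates $v$. We require the conclusion of Lemma~\ref{lem:generic}, with $G_0=0$, for every $d$-set $D\subseteq\{1,\dots,v-1\}$, all $G_u\in\cL_{v-1}$, and every sum $V$ of row spaces of members of $\cL_{v-1}$. Form $\cL_v$ by adding all the resulting matrices $G$.

The sizes of the lists, and hence the number of requirements, are bounded in terms of $n$, $d$ and $T$. By the union bound, the coefficients exist once $|S|$ exceeds a constant depending only on $n,d,T,\alpha$.

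Newcomer $v$ now also rejects any helper whose reported $G_u$ lies outside $\cL_{v-1}$. By induction, every uncorrupted newcomer $v$ has $G_v\in\cL_v$, so this rule never rejects an uncorrupted helper. Condition~(iii) then always holds, and the rest of the proof of Theorem~\ref{thm:static} is unchanged.
\end{IEEEproof}

\begin{remark}\label{rem:rushing}
Theorem~\ref{thm:oneway} fails for a rushing adversary. In the second attack of Theorem~\ref{thm:converse}, choose $A$ and $B$ among the initial nodes that help the last newcomer. Let $Q$ consist of the contents of the earlier newcomers and the messages that the last one receives from outside $A\cup B$. Include in $Y_A$ and $Y_B$ the messages of these nodes to the last newcomer. A rushing adversary sees $Q$ in time to substitute both messages and contents. The same argument then bounds the capacity by $a_1+\dots+a_{k-2t-1}+(d-k+1)\beta$. So the size $(k-2t)\alpha$ again requires $\beta\ge\alpha/(d-k+1)$.
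\end{remark}

\subsection{Zero-Error Repair via Inner Products}

Randomness can be removed altogether if the newcomer shows its download to the helpers. The requests are then long, but the download is asymptotically unchanged.

\begin{theorem}\label{thm:zero}
Against a rushing adversary causing $t$ dynamic errors, $C^*$ is achievable by deterministic interactive schemes with error probability zero.
\end{theorem}

\begin{IEEEproof}
Work over $\mathbb Q$, with an integer Vandermonde matrix. Use the fixed coefficients and the legality rule of Theorem~\ref{thm:oneway}, with $S\subset\mathbb Z$. Restrict histories to matrices from $\cL_{n+T}$, so that the plausibility search remains finite. The file is $X\in\{0,\dots,2^N-1\}^{M\times N}$. Each node also stores $XX^{\mathsf T}$, which a newcomer obtains by a majority vote among its $d>2t$ helpers.

Replace the samples by the following test. The newcomer stacks the received matrices $Z_u$ into a matrix $Z$ and sends it to all helpers. An uncorrupted helper answers with $Y_uZ^{\mathsf T}=G_u(XZ^{\mathsf T})$. By~(D), the decoder recovers every column of $XZ^{\mathsf T}$. For each row $z$ of $Z_u$ and the corresponding row $g$ of $E_uG_u$, the newcomer can now compute
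\[
\|z-gX\|^2=zz^{\mathsf T}-2g(Xz^{\mathsf T})+g(XX^{\mathsf T})g^{\mathsf T}.
\]
It rejects $u$ if one of these numbers is nonzero. A helper with a legal matrix is thus rejected exactly when $Z_u\ne E_uG_uX$, so the state is always sound.

For fixed $T$, entries of payloads and of the $Z_u$ are written with $N+O(1)$ bits. Everything else that is stored or downloaded takes $O(N)$ bits. Hence $L=N^2+O(N)$ suffices for a file of $C^*N^2$ bits.
\end{IEEEproof}

\section{Error Resilience Against a Mobile Adversary}\label{sec:mobile}

Over a long lifetime it is natural to limit only the number of nodes that are corrupted at the same time. Following~\cite{OY}, we call the adversary \emph{mobile} if it may corrupt any number of nodes, provided that at most $t$ active nodes are corrupted at any moment. A corrupted node stays corrupted until it fails.

\subsection{Capacity for All Parameters}

\begin{theorem}\label{thm:mobile}
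Against a mobile adversary causing static or non-rushing dynamic errors, the resilience capacity is $\Cm$, for both one-way and interactive repair. It is achieved with error bound~(\ref{eq:error}).
\end{theorem}

\begin{IEEEproof}
For the upper bound, use the failure sequence of Theorem~\ref{thm:converse} with $f=t$ and $m=k-2t$, so that $p=2^{(\Cm-M)L}$. Then let the overwritten nodes fail and be replaced. This leaves $Q$ unchanged and frees the adversary to carry out the second attack of that proof.

For the lower bound, use the construction of Section~\ref{sec:static} with $M=\Cm=c_{k-2t}$, and declare every set of at most $t$ nodes plausible. Call a state sound if $Y_v=G_vX$ for all active uncorrupted nodes, and
\begin{equation}\label{eq:profile}
\dim W_U\ge\min\{M,c_{|U|}\}
\end{equation}
for every set $U$ of such nodes. The initial state is sound. In a sound state any $k-2t$ such nodes span $\F_q^M$, which gives~(D). The sampling argument therefore applies as before.

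It remains to preserve~(\ref{eq:profile}) in a repair. Let $D$ be the set of uncorrupted helpers, so $|D|\ge d-t$. For each possible set of rejected corrupted helpers, the contribution $G_0$ of the corrupted helpers to $G_v$ is independent of $(E_u,J_u)_{u\in D}$. Apply Lemma~\ref{lem:generic} with the same union bound as before. For every $U$ we obtain $P\subseteq D$ such that, with $j=|U\cup P|$,
\[
\dim W_{U\cup\{v\}}\ge\dim W_{U\cup P}+a_{t+|P|+1}\ge\min\{M,c_j\}+a_{t+j+1}\ge\min\{M,c_{|U|+1}\}.
\]
This is~(\ref{eq:profile}) for $U\cup\{v\}$.
\end{IEEEproof}

\subsection{Construction for Exact Repair with Zero Error}

The scheme of~\cite{SRV} never errs, works for an unlimited number of repairs, and uses an exact-repair code. These properties can be kept with a smaller download, at the price of a few short requests.

We use the following result of Ye and Barg~\cite[Sec.~IV]{YB}. Let $k_0\le d_0<n$ and $\sigma=d_0-k_0+1$. Over any field of size at least $\sigma n$, there is an explicit $(n,k_0)$ MDS array code with $\ell=\sigma^n$ field elements per node and the following property. For each failed node, every other node has a repair message of $\ell/\sigma$ elements that does not depend on the helper set, and any $d_0$ of these messages determine the lost content.

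We combine this code with dispute control~\cite{BH}, in which every detected inconsistency is used to restrict the adversary. A related progressive download, based on checksums, appears in~\cite{HZM}.

\begin{theorem}\label{thm:exact}
For every $N\ge1$ there is an explicit deterministic exact-repair scheme that stores $(k-2t)\alpha$ symbols with
\[
\frac{\beta}{\alpha}=\frac1{d-k+t+1}+\frac tN .
\]
It never errs against a mobile rushing adversary, for any number of repairs. In one repair, the requests to a helper consist of at most $t$ integers from $\{1,\dots,N\}$.
\end{theorem}

\begin{IEEEproof}
Take $k_0=k-2t$ and $d_0=d-t$, and store $N$ independent codewords, called stripes. As long as the uncorrupted nodes are correct, a stripe can be decoded from any $k$ nodes in the presence of $t$ errors.

The newcomer downloads the repair messages of all stripes and keeps a set $\Delta$ of exposed helpers, initially empty. Suppose that, in some stripe, the messages from outside $\Delta$ are not those of any codeword. The newcomer then downloads this stripe in full from all $d\ge k$ helpers and decodes it. It adds to $\Delta$ every helper whose message in this stripe was wrong. This adds at least one new helper, and only corrupted ones, so it happens at most $t$ times.

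At the end, the messages from outside $\Delta$ agree with some codeword in every stripe. At least $d-t=d_0$ of them are correct, so this codeword has the correct lost content. Each helper has sent at most $N\ell/\sigma+t\ell$ elements, and a node holds $N\ell$.
\end{IEEEproof}

The last theorem shows that the limiting ratio $1/(d-k+t+1)$ is optimal for zero error and negligible requests, even against the weakest adversary considered here. It also shows that the long requests of Theorem~\ref{thm:zero} are necessary whenever $C^*>\Cm$.

\begin{theorem}\label{thm:zeroconv}
Suppose that a scheme with lifetime $T\ge k$ stores $ML$ bits with zero error under $t$ static errors in total, and that the list of all requests in a repair takes at most $2^{\mu L}$ values. Then $M\le\Cm+k\mu$.
\end{theorem}

\begin{IEEEproof}
Fix all coins. Use the failure sequence of Theorem~\ref{thm:converse} with $f=t$ and $m=k-2t$, but leave the set $A$ of the $t$ distinguished helpers intact. Let $r$ be the number of $i\le m$ with $a_{t+i}=\alpha$. Label each file by the contents of the first $r$ newcomers and, for each later repair $i$, by all its requests and the answers of its $d-t-i+1$ further helpers. There are at most $2^{(\Cm+k\mu)L}$ labels.

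Suppose that two files $F\ne F'$ have the same label. Store $F$, and after $r$ repairs overwrite $A$ with its contents under $F'$. At this point $A$ and the existing newcomers hold their contents under $F'$. The further helpers answer the requests in the label identically under both files. By induction on the rounds, all later repairs proceed as they do under $F'$.

Let the collector read the newcomers, $A$, and a set $B$ of $t$ other initial nodes. It sees the same data as when $F'$ is stored and $B$ is overwritten at the end with its contents under $F$. It errs in one of these two cases. Hence distinct files have distinct labels.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

The resilience capacity with vanishing error probability was determined for all parameters. It is $C^*$ when $t$ nodes are corrupted in total and $\Cm$ when $t$ are corrupted at a time. Both exceed the bound~(\ref{eq:pawar}) wherever that bound is below $(k-2t)\alpha$. With unrestricted requests, $C^*$ is also the zero-error capacity.

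Some questions remain. The plausibility test used to reach $C^*$ is an exhaustive search, and no efficient version is given here. The schemes of Section~\ref{sec:mobile} avoid this search. In Theorems~\ref{thm:oneway} and~\ref{thm:zero} the symbol size grows rapidly with the lifetime, whereas in Theorems~\ref{thm:static}, \ref{thm:short} and~\ref{thm:mobile} it grows only as $\log^2T$. Finally, at intermediate points of the trade-off we have not determined the one-way capacity against a rushing adversary, or whether the bound of Theorem~\ref{thm:zeroconv} is attained as $\mu\to0$.

\end{document}
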